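\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\twohead#1{\vskip\baselineskip\noindent{\normalsize\it #1}\nopagebreak\vskip8pt}
\def\stars{\begin{center}*\qquad *\qquad *\end{center}}
\def\Lb{\bar\Lambda}
\def\re{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf The Static Potential Bounds the Isgur--Wise Function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{12pt}

In his summary of the 1992 Dallas conference,\footnote{S.~Weinberg,
``Conference Summary,'' UTTG-25-92. The symmetry is due to N.~Isgur and
M.~B.~Wise, Phys.\ Lett.\ B232 (1989) 113; B237 (1990) 527.} Weinberg showed
from the diagrams of quantum chromodynamics that weak transitions among the
lightest mesons containing one very heavy quark are described by a single
function $\xi(w)$ of $w=-v\cdot v'$, and that $\xi(1)=1$. His argument leaves
the shape of this Isgur--Wise function open. I will show that the shape is
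restricted by the potential between a static quark and antiquark.

We have since learned that $\xi$ cannot fall too slowly. Bjorken and Uraltsev
found that the slope $\rho^2=-\xi'(1)$ is at least $1/4$ and $3/4$,
respectively, and Le Yaouanc, Oliver and Raynal bounded the size of every
derivative from below.\footnote{J.~D.~Bjorken, SLAC-PUB-5278 (1990); N.~Isgur
and M.~B.~Wise, Phys.\ Rev.\ D43 (1991) 819; N.~Uraltsev, Phys.\ Lett.\ B501
(2001) 86; A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, hep-ph/0210231,
hep-ph/0307197, arXiv:0904.1942. These bounds neglect hard gluons.} It has been
harder to show that $\xi$ cannot fall too fast. Voloshin's upper bound on the
slope is inversely proportional to the lowest excitation energy of the meson,
which strictly speaking is the pion mass, and it has sizable radiative
corrections.\footnote{M.~B.~Voloshin, Phys.\ Rev.\ D46 (1992) 3062; C.~G.~Boyd,
Z.~Ligeti, I.~Z.~Rothstein and M.~B.~Wise, hep-ph/9610518.}

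The other approach is through analyticity and unitarity. The bound proposed by
de Rafael and Taron omitted the quarkonium states below threshold, and Falk, Luke
and Wise doubted that it could be repaired.\footnote{E.~de Rafael and J.~Taron,
Phys.\ Lett.\ B282 (1992) 215; A.~F.~Falk, M.~Luke and M.~B.~Wise,
hep-ph/9211222; B.~Grinstein and P.~F.~Mende, hep-ph/9211216.} At finite quark
mass these states can be divided out one by one, which gives the parametrizations
now in use.\footnote{E.~de Rafael and J.~Taron, hep-ph/9306214; C.~G.~Boyd,
B.~Grinstein and R.~F.~Lebed, hep-ph/9508211, hep-ph/9705252; I.~Caprini,
L.~Lellouch and M.~Neubert, hep-ph/9712417.} In the heavy quark limit there are
infinitely many of them, and they merge into an essential singularity at $w=-1$.
To my knowledge no model-independent dispersive bound has been obtained in that
limit.

It turns out that one number is enough to control this singularity. Let $\Lb$ be
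the lowest energy of one static source, and $V(r)$ the lowest energy of a source
and antisource a distance $r$ apart. Because the string between them breaks,
$V(r)$ rises to a plateau at $2\Lb$. The number we need is the area between the
potential and the plateau,
\begin{equation}
A(d)=\int_d^\infty dr\,\bigl[2\Lb-V(r)\bigr]\;. \label{area}
\end{equation}
It is dimensionless and free of the self-energy of the sources. It converges at
large $r$ even for massless pions, whose exchange falls as $1/r^3$.

The results are simplest if hard gluons are neglected, as they are in Weinberg's
discussion. We can then put $d=0$ and $A=A(0)$. With $N_c$ colors and $n_f$
degenerate lightest flavors, they are these:
\begin{enumerate}
\item
The function $F=\sqrt{(1+w)/2}\;\xi$ is analytic except for the cut $w\le-1$, so
it has no anomalous thresholds. Throughout the cut plane,
\begin{equation}
|F(w)|\le\sqrt{\frac{N_c}{2n_f}}\;
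\left|\exp\frac{A}{\sqrt{2(1+w)}}\right|\;. \label{r1}
\end{equation}
\item
Every derivative of $\xi$ is therefore bounded on both sides, with no assumption
about an energy gap. In particular,
\begin{equation}
\bigl|8\rho^2-2-A\bigr|\le
2\sinh\left(\frac A2+\frac12\ln\frac{N_c}{2n_f}\right)\;. \label{r2}
\end{equation}
\item
The fall of $\xi$ over the whole range of recoil is limited by
\begin{equation}
\int_0^1\frac{du}{u^2}\,\ln\frac1{F^2}\le\frac{\pi A}{2}+\ln\frac{N_c}{2n_f}\;,
\qquad u=\sqrt{\frac{w-1}{w+1}}\;. \label{r3}
\end{equation}
This comes from a stronger inequality, which is an equality for Abelian gluons.
\end{enumerate}

I will derive all three for any $d>0$. In that form they include hard gluons and
involve no expansion in $\alpha_s$. The derivation uses Lorentz invariance,
unitarity and the lower bound on the energy. Like other dispersive arguments it
also needs regularity assumptions. There are two, concerning the continuum limit
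and the limit of large distances, and they are stated under {\it Analyticity}
below.

\stars

\twohead{A Rounded Corner}

Let $H$ be the Hamiltonian of the light quarks and gluons in the presence of one
static color triplet source, with the vacuum energy subtracted. Its lowest
eigenvalue $\Lb$ has degeneracy $n=2n_f$, the factor two coming from the spin of
the light cloud. Let $K$ generate boosts along a fixed axis, and let $|0\rangle$
be a ground state with definite flavor and definite spin along that axis. If the
rapidity of the source is suddenly changed by $\tau$, the amplitude for the cloud
to follow it is
\begin{equation}
\langle0|e^{i\tau K}|0\rangle=\sqrt{\frac{1+w}{2}}\;\xi(w)\;,\qquad
w=\cosh\tau\;. \label{sudden}
\end{equation}
[The square root is the overlap of the initial and final spinors of the cloud.]

A sudden change radiates gluons of arbitrarily high energy, which makes
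(\ref{sudden}) depend on the ultraviolet cutoff. To avoid this, let the rapidity
change at a uniform rate during a Euclidean proper time $T$. A source of rapidity
$\eta$ evolves in proper time with the Hamiltonian $e^{-i\eta K}He^{i\eta K}$. In
the frame that moves with the source, the evolution is thus an alternation of
small boosts and small steps generated by $H$, and their product is
\begin{equation}
S_d(\tau)=\exp\bigl[-T(H-\Lb)+i\tau K\bigr]\;,\qquad
T=\frac{d\,\tau}{2\sinh(\tau/2)}\;. \label{S}
\end{equation}
The reason for this choice of $T$ will appear in the next section. I define
\begin{equation}
F_d(w)=\langle0|S_d(\tau)|0\rangle\equiv\sqrt{\frac{1+w}{2}}\;\xi_d(w)\;.
\end{equation}

The operator $S_d$ conserves flavor and spin along the axis, and commutes with a
reflection that reverses this spin. Between ground states it is therefore $F_d$
times the unit matrix. Parity reverses $K$, so $F_d$ is even in $\tau$, and since
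$S_d(\tau)^\dagger=S_d(-\tau)$ it is also real. Each small step has norm at most
one. Hence
\begin{equation}
F_d(1)=1\;,\qquad -1\le F_d(w)\le1\quad\mbox{for }w\ge1\;. \label{real}
\end{equation}
For small $d$ the operator product expansion gives $\xi_d$ as a perturbative
coefficient times the usual renormalized $\xi(w,\mu)$ with $\mu\sim1/d$, up to
corrections of order $d$.

The slope $\rho_d^2=-\xi_d'(1)$ has a direct physical meaning. Expanding
(\ref{S}) to second order in $\tau$, we find
\begin{equation}
\rho_d^2=\frac14+\sum_k\bigl|\langle k|K|0\rangle\bigr|^2\,h(\epsilon_kd)\;,
\qquad h(x)=2\int_0^1 ds\,(1-s)\,e^{-xs}\;, \label{slope}
\end{equation}
where $\epsilon_k$ is the excitation energy of the state $k$. At $d=0$ this is
Bjorken's sum over $P$-wave transition strengths. For $d>0$ the factor $h$, which
falls from $1$ to about $2/x$ at large $x$, removes the logarithmic divergence of
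that sum.

\twohead{The Zigzag Loop}

For a closed Euclidean path of length $\ell_C$, I will mean by the ``loop'' the
expectation value of the traced Wilson loop multiplied by $e^{\Lb\ell_C}$. This
factor cancels the self-energy of the source, which is the only new divergence
when the path has no corners.\footnote{A.~M.~Polyakov, Nucl.\ Phys.\ B164 (1980)
171; V.~S.~Dotsenko and S.~N.~Vergeles, Nucl.\ Phys.\ B169 (1980) 527. For the
description of $\xi$ by Wilson lines see G.~P.~Korchemsky and
A.~V.~Radyushkin, Phys.\ Lett.\ B279 (1992) 359.} The loop for a circle of radius
$R$ will be called $Z(R)$. It is positive, being the squared norm of the
quark--antiquark state prepared by a semicircle, and $Z(0)=N_c$.

We need one other loop. Make a coordinate $x$ periodic, $-L\le x\le L$, with
antiperiodic light quark fields, and let $t$ be a second Euclidean coordinate.
Consider the path $t(x)=t(-x)$ that winds once around this cylinder, with
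\begin{equation}
\frac{dt}{dx}=\tan\psi\;,\qquad
\sin\psi=p(x)\sin\frac\theta2\;,\qquad
p(x)=\min\left\{\frac{2x}{d},\,1,\,\frac{2(L-x)}{d'}\right\} \label{path}
\end{equation}
for $0<x<L$. Here $0<\theta<\pi$ and $d+d'<2L$. The path consists of two straight
legs, joined at the bottom and the top by circular arcs with chords $d$ and $d'$.
Each arc turns through the angle $\theta$. I call its loop $W$, and use the
variables
\begin{equation}
\lambda=\tan\frac\theta2\;,\qquad w=\cos\theta=\frac{1-\lambda^2}{1+\lambda^2}\;.
\end{equation}

Now let $\theta$ range over the strip $0<\re\theta<\pi$, which is the half-plane
$\re\lambda>0$. The sine maps the strip $0<\re\psi<\pi/2$ one-to-one onto the
right half-plane with $[1,\infty)$ removed, and multiplication by $p(x)$ carries
this region into itself. Thus (\ref{path}) defines $\psi$ as an analytic function
of $\theta$ with $0<\re\psi<\pi/2$. For such $\psi$,
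\begin{equation}
\re\tan\psi>0\;,\qquad
|\sec\psi-\tan\psi|=\left|\tan\left(\frac\pi4-\frac\psi2\right)\right|\le1\;.
\label{trig}
\end{equation}

The loop can be read with either $t$ or $x$ as the time. Take $t$ first, and keep
an ultraviolet cutoff for the moment. At each time there is a quark at $x$ and an
antiquark at $-x$. To advance by $dx$ we move both sources with spatial Wilson
lines, which are unitary operators, and let the system evolve for a time
$\tan\psi\,dx$. Using these unitary operators to identify the Hilbert spaces at
different separations, we have
\begin{equation}
W=N_c\,\langle\Omega'|\,P\exp\int_0^Ldx\,
\bigl[2\Lb\sec\psi-H_2(2x)\tan\psi\bigr]\,|\Omega\rangle\;. \label{product}
\end{equation}
Here $\Omega$ and $\Omega'$ are unit vectors, $P$ denotes ordering in $x$, and
$H_2(r)$ is the Hamiltonian for two sources at separation $r$. Its lowest
eigenvalue $V_L(r)$ is the static potential on the circle, which satisfies
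$V_L(r)=V_L(2L-r)$.

By (\ref{trig}) every time step has a positive real part. Hence $W$ is analytic
for $\re\lambda>0$, and
\begin{equation}
|W|\le N_c\exp\int_0^Ldx\,\Bigl\{\bigl[2\Lb-V_L(2x)\bigr]\re\tan\psi
+2\Lb\,\re(\sec\psi-\tan\psi)\Bigr\}\;.
\end{equation}
The second term is bounded independently of $\lambda$. So is the contribution of
the arcs to the first term, because the times spent on them are
$\frac12d\tan(\theta/4)$ and $\frac12d'\tan(\theta/4)$, and
$|\tan(\theta/4)|\le1$. On the legs $\tan\psi=\lambda$. Therefore
\begin{equation}
|W|\le C\,e^{a\re\lambda}\;,\qquad
a=\frac12\int_d^{2L-d'}dr\,\bigl[2\Lb-V_L(r)\bigr]\;. \label{growth}
\end{equation}
The self-energy of the sources enters the constant $C$, but not the exponent $a$.

The boundary of the half-plane has two parts. The first is $\theta=\pi+i\tau$,
where $w<-1$ and $\lambda=\pm i/\beta$, with $\beta=\tanh(|\tau|/2)$. Here
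$\sin(\theta/2)=1/\sqrt{1-\beta^2}$. Near the bottom and the top $\psi$ is still
real, and the path consists of Euclidean semicircles with radii
\begin{equation}
R=\tfrac12d\sqrt{1-\beta^2}\;,\qquad R'=\tfrac12d'\sqrt{1-\beta^2}\;. \label{R}
\end{equation}
Between them $\sin\psi>1$, so $\tan\psi$ and $\sec\psi$ are imaginary. The
sources move in real time, with speeds up to $\beta$, and the evolution in
(\ref{product}) is unitary. The Schwarz inequality then gives
\begin{equation}
|W(\pm i/\beta)|\le\sqrt{Z_L(R)\,Z_L(R')}\;, \label{unitarity}
\end{equation}
where $Z_L$ is $Z$ computed on the cylinder. The self-energy has dropped out of
this bound altogether.

The second part of the boundary is $\theta=i\tau$, where $w=\cosh\tau\ge1$ and
$\lambda=iu$, with $u=\tanh(\tau/2)$. I will call it the physical segment. Here
we take $x$ as the time. There is then a single source, whose rapidity
$\eta=-i\psi$ is real. Its element of proper time is $dx/\cosh\eta$, which on the
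bottom arc equals $d\eta$ times $d/[2\sinh(\tau/2)]$. The rapidity thus changes
uniformly, during just the time $T$ chosen in (\ref{S}). It follows that
\begin{equation}
W(iu)=\frac{1}{{\cal Z}_0}\,{\rm Tr}\left[e^{-\ell(H-\Lb)}\,S_d(\tau)\,
e^{-\ell(H-\Lb)}\,S_{d'}(-\tau)\right]\;, \label{trace}
\end{equation}
where ${\cal Z}_0$ is the partition function without a source and
$\ell=[L-\frac12(d+d')]/\cosh(\tau/2)$ is the proper length of a leg. When the
legs are long they project on the $n$ ground states, and $W(iu)$ tends to
$nF_d(w)F_{d'}(w)$.

\twohead{Analyticity}

We must now remove the cutoff and let $L$ and $d'$ become large. Here are the two
assumptions.
\begin{enumerate}
\item
{\em The continuum limit.} At fixed $L$ the renormalized loop is Euclidean
invariant and remains analytic for $\re\lambda>0$. It is continuous up to the
boundary, where (\ref{unitarity}) and (\ref{trace}) hold, except possibly at the
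lightlike points $\lambda=\pm i$. It keeps the following weakened form of
(\ref{growth}), for some constants $C$ and $N$:
\begin{equation}
|W|\le C(1+|w|)^Ne^{C|\lambda|}\;,\qquad
\limsup_{\lambda\to+\infty}\frac{\ln|W|}{\lambda}\le a\;. \label{weak}
\end{equation}
The first condition allows any power of the energy and any exponential of the
length of the loop. The second involves only real Euclidean loops, and says that
very slowly moving sources have at least their static energy.
\item
{\em Large distances.} As $L\to\infty$ the effects of finite size disappear:
$a\to\frac12[A(d)+A(d')]$, $Z_L\to Z$ uniformly for bounded radii, and
$W(iu)\to nF_dF_{d'}$, with $|W(iu)|\le Cw^N$ for some $C$ and $N$ independent of
$L$. Also, a very gently bent line stays in its ground states, so that
$F_{d'}(w)\to1$ as $d'\to\infty$ for $w\ge1$, and $Z(R)\to n$ as $R\to\infty$.
The last statement is the perimeter law.
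\end{enumerate}
Neither assumption says anything about $F_d$ at unphysical $w$, or about the
quarkonium spectrum. What follows from here on is complex
analysis.\footnote{I use the Phragm\'en--Lindel\"of theorem in the form of
R.~P.~Boas, {\it Entire Functions} (1954), Theorem 6.2.4, and standard properties
of bounded analytic functions, for which see J.~B.~Garnett, {\it Bounded Analytic
Functions} (1981), Chapters I and II. Boundary values are understood to hold
almost everywhere.}

Powers of $w$ can be removed with the function
$m(\lambda)=(1+\lambda^2)/(1+\lambda)^2$, since both $|m|$ and $|wm|$ are at most
one in the half-plane. The product $m^{N+1}e^{-a\lambda}W$ is continuous in the
closed half-plane and bounded on the imaginary axis. By (\ref{weak}) it grows at
most exponentially, and along the real axis more slowly than any exponential. The
Phragm\'en--Lindel\"of theorem then says that it is bounded.

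The logarithm of the modulus of a bounded analytic function is at most the
Poisson integral of its boundary values. For $m$ the two are equal, because $m$
is rational with no zeros or poles in the open half-plane. So whenever
$e^{-a\lambda}f$ times some power of $m$ is bounded and analytic, we have
\begin{equation}
\ln|f(s+iy)|\le as+\frac s\pi\int_{-\infty}^\infty
\frac{\ln|f(iy')|\;dy'}{s^2+(y-y')^2}\;,\qquad s>0\;. \label{poisson}
\end{equation}

Apply this to $W$. By (\ref{unitarity}) and the second assumption, the boundary
values of $m^NW$ are bounded independently of $L$, where $N$ is now the power in
that assumption. Eq.~(\ref{poisson}) extends the same bound to
$m^Ne^{-a\lambda}W$ in the whole half-plane. Now, a uniformly bounded sequence of
analytic functions has a subsequence whose boundary values converge weakly to
those of a bounded analytic function. The weak limit agrees with the pointwise
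limit wherever that exists, and it respects pointwise upper bounds on the
modulus. Letting $L\to\infty$, we obtain an analytic function in the half-plane
that equals $F_dF_{d'}$ on the physical segment. On the rest of the boundary its
modulus is at most $\sqrt{Z(R)Z(R')}/n$, and it satisfies (\ref{poisson}) with
$a=\frac12[A(d)+A(d')]$.

These boundary values are bounded independently of $d'$, by (\ref{real}) and the
perimeter law. We may therefore repeat the argument as $d'\to\infty$, with no
factor of $m$. Since $A(d')\to0$, the conclusion is that $F_d$ itself continues
into the half-plane, where
\begin{equation}
e^{-A(d)\lambda/2}F_d\ \mbox{ is bounded}\;,\qquad
|F_d|^2\le\frac{Z(R)}{n}\ \mbox{ at }\lambda=\pm\frac i\beta\;. \label{main}
\end{equation}

A function of this kind is determined by its values on the physical segment. As
these are real and even in $u$, the continuation takes conjugate values at
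$\lambda$ and $\lambda^*$, and Schwarz reflection in the segment extends it to an
even function of $\lambda$. Hence {\em $F_d$ is analytic in the $w$ plane cut
along $w\le-1$.} Everything below is a consequence of (\ref{real}) and
(\ref{main}).

\twohead{The Sum Rule}

Use (\ref{poisson}) with $f=F_d$, $a=A(d)/2$ and $y=0$. Divide by $s$ and let
$s\to0$. The left side vanishes, because $F_d=1+O(\lambda^2)$. On the right the
limit may be taken inside the integral by monotone convergence, since
$\ln|F_d|\le0$ on the physical segment and $\ln|F_d|$ is bounded above elsewhere.
Writing $y'=\pm u$ on the segment and $y'=\pm1/\beta$ on the cut, we find
\begin{equation}
\int_0^1\frac{du}{u^2}\,\ln\frac1{F_d^2}\bigg|_{\lambda=iu}
+\int_0^1d\beta\,\ln\frac1{|F_d|^2}\bigg|_{\lambda=i/\beta}
\;\le\;\frac\pi2\,A(d)\;. \label{sumrule}
\end{equation}
The first term measures how easily a meson is broken up when its heavy quark is
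deflected. The second measures how unlikely a newly created heavy pair is to end
up as just two ground state mesons. Inserting the unitarity limit (\ref{main})
for the second term gives a bound that involves $F_d$ only at physical recoil:
\begin{equation}
\int_0^1\frac{du}{u^2}\,\ln\frac1{F_d^2}\;\le\;\frac\pi2\,A(d)
+\int_0^1d\beta\,\ln\frac{Z(R)}{n}\;,
\end{equation}
with $R$ given by (\ref{R}). At $d=0$ this is (\ref{r3}).

We can test (\ref{sumrule}) in the case mentioned by Weinberg where the diagrams
can be summed, that of Abelian gluons. Let $D(r)$ be the Euclidean gluon
propagator, including the squared coupling, and suppose that
$I=\int_0^\infty rD(r)\,dr$ is finite. [This holds for a massive gluon in two or
three spacetime dimensions. We can then take $d=0$.] The Wilson line is
$\exp[-\frac12\int\!\!\int dx\cdot dy\,D(|x-y|)]$. Pairs of points on the same
leg contribute just as they do for a straight line. For points on different legs
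$dx\cdot dy$ contains a factor $\cos\theta$, and their separation sweeps out a
wedge of angle $\theta$ with Jacobian $\sin\theta$. Hence
$\ln F=I(1-\theta\cot\theta)$.

The same propagator gives $2\Lb-V(r)=\int dt\,D(\sqrt{r^2+t^2})$. The area is
then an integral of $D$ over a half-plane, so $A=\pi I$, and
\begin{equation}
\ln F=\frac A\pi\,(1-\theta\cot\theta)\;. \label{abelian}
\end{equation}
On both $\theta=i\tau$ and $\theta=\pi+i\tau$ this gives
$\ln|F|^{-2}=(2A/\pi)(\tau\coth\tau-1)$. With $u=\tanh(\tau/2)$,
\begin{equation}
\tau\coth\tau-1=\sum_{k=1}^\infty c_k\,u^{2k}\;,\qquad
c_k=\frac1{2k-1}+\frac1{2k+1}\;,
\end{equation}
and likewise with $\beta$ in place of $u$. The two integrals in (\ref{sumrule})
multiply $c_k$ by $1/(2k-1)$ and by $1/(2k+1)$, so their sum is
\begin{equation}
\frac{2A}\pi\sum_{k=1}^\infty c_k^2
=\frac{2A}\pi\left[\frac{\pi^2}8+1+\left(\frac{\pi^2}8-1\right)\right]
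=\frac{\pi A}2\;.
\end{equation}
Thus (\ref{sumrule}) is an equality for Abelian gluons at every coupling, and its
coefficient $\pi/2$ cannot be reduced.

This calculation also checks the treatment of hard gluons in QCD. When $d$ is
reduced by a factor $e$, the Coulomb potential adds $C_F\alpha_s$ to $A(d)$,
where $C_F=4/3$. The one-loop anomalous dimension of the heavy quark current adds
$(C_F\alpha_s/\pi)(1-\theta\cot\theta)$ to $\ln F_d$. These changes are related
as in (\ref{abelian}), so the two sides of (\ref{sumrule}) have the same one-loop
logarithm of $d$.

\twohead{Slope and Shape}

Map the cut plane onto the unit disk with the usual variable
\begin{equation}
z=\frac{\sqrt{1+w}-\sqrt2}{\sqrt{1+w}+\sqrt2}\;,\qquad
\frac{1-z}{1+z}=\sec\frac\theta2\;.
\end{equation}
The cut becomes the circle $z=-e^{2i\varphi}$ with $|\varphi|<\pi/2$, on which
$\beta=|\sin\varphi|$ and $R=\frac12d\cos\varphi$. Define
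\begin{equation}
q(\varphi)=\ln\frac{Z(\frac12d\cos\varphi)}{n}\;,\qquad
\Phi(z)=\exp\left[-\frac1{2\pi}\int_{-\pi/2}^{\pi/2}d\varphi\;
\frac{e^{2i\varphi}-z}{e^{2i\varphi}+z}\;q(\varphi)\right]\;.
\end{equation}
The function $\Phi$ is bounded and analytic, with $|\Phi|^2=n/Z(R)$ on the
circle. Now consider
\begin{equation}
G(z)=\Phi(z)\,\exp\left[-\frac{A(d)}2\,\frac{1-z}{1+z}\right]F_d\;.
\end{equation}
By (\ref{trig}), $\sec(\theta/2)$ differs from $\lambda$ by at most one, so
(\ref{main}) shows that $G$ is bounded. On the circle the exponential is a phase
and $|G|\le1$. Hence $|G|\le1$ throughout the disk, which at $d=0$ is (\ref{r1}).
Expanding $G$ in powers of $z$, we get
\begin{equation}
F_d=\frac1{\Phi(z)}\exp\left[\frac{A(d)}2\,\frac{1-z}{1+z}\right]
\sum_{k=0}^\infty g_kz^k\;,\qquad\sum_{k=0}^\infty g_k^2\le1\;. \label{series}
\end{equation}
This is the counterpart at infinite quark mass of the parametrization of Boyd,
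Grinstein and Lebed, with one exponential in place of their product over
quarkonium poles. It bounds all derivatives at zero recoil. It also bounds the
error of truncation, since the terms of the sum beyond $z^k$ add up to at most
$|z|^{k+1}/\sqrt{1-|z|^2}$.

For the slope, use $F_d=1-(8\rho_d^2-2)z+O(z^2)$. We then have $G(0)=e^{-b}$ and
$G'(0)/G(0)=A(d)+c+2-8\rho_d^2$, where
\begin{equation}
b=\frac{A(d)}2+\frac1\pi\int_0^{\pi/2}q(\varphi)\,d\varphi\;,\qquad
c=\frac2\pi\int_0^{\pi/2}q(\varphi)\cos2\varphi\,d\varphi\;.
\end{equation}
The Schwarz--Pick inequality $|G'(0)|\le1-G(0)^2$ becomes
\begin{equation}
\bigl|\,8\rho_d^2-2-A(d)-c\,\bigr|\le2\sinh b\;, \label{pick}
\end{equation}
which at $d=0$ is (\ref{r2}). Through (\ref{slope}), this limits the total
strength of the $P$-wave transitions in terms of Euclidean Wilson loops alone.

The dependence on $d$ provides another check. Without hard gluons $V(0)=0$, and to
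first order in $d$ we have $A(d)=A-2\Lb d$ and
$q=\ln(N_c/n)+\pi\Lb d\cos\varphi$. Then $b$ is unchanged, while $A(d)+c$ changes
by $-\frac43\Lb d$. On the other hand $h(x)=1-x/3+\cdots$, and Voloshin's sum
rule is $\sum_k\epsilon_k|\langle k|K|0\rangle|^2=\Lb/2$. So $8\rho_d^2$ also
changes by $-\frac43\Lb d$, and the terms linear in $d$ cancel in (\ref{pick}).

The bound (\ref{pick}) grows exponentially with the area. For large areas we can
do better by using (\ref{real}) as well, in the manner of Bernstein's inequality
for entire functions. Introduce
\begin{equation}
\gamma(\zeta)=\ln\left|\zeta+\sqrt{\zeta^2-1}\right|
=\ln2+\frac1\pi\int_0^\pi d\omega\,\ln|\zeta-\cos\omega|\;,
\end{equation}
with the root chosen so that $\gamma\ge0$. This function vanishes on $[-1,1]$, is
at most ${\rm arcsinh}\,|\zeta|$, and satisfies
$\gamma(\cos\chi)=|{\rm Im}\,\chi|$.

The static potential is nondecreasing,\footnote{E.~Seiler, Phys.\ Rev.\ D18
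(1978) 482; C.~Bachas, Phys.\ Rev.\ D33 (1986) 2723.} so $A(d)\ge0$, and
(\ref{poisson}) applies to $f=F_d-\cos\omega$ with $a=A(d)/2$. Average it over
$\omega$. The physical segment drops out because $\gamma(F_d)$ vanishes there,
leaving
\begin{equation}
\gamma(F_d)\Big|_{\lambda=s+iu}\le\frac{A(d)\,s}2
+\frac s\pi\int_{|y|>1}\frac{\kappa(1/|y|)\;dy}{s^2+(y-u)^2}\;,\qquad
\kappa(\beta)={\rm arcsinh}\sqrt{\frac{Z(R)}n}\;.
\end{equation}
Near a point of the physical segment where $|F_d|<1$, the angle
$\chi=\arccos F_d$ is analytic, and the left side is $s\,|d\chi/du|+O(s^2)$. The
points where $|F_d|=1$ are isolated unless $F_d$ is identically one. We may
therefore divide by $s$, let $s\to0$, and integrate from $\chi=0$ at $u=0$. The
result is a lower bound on the form factor at each recoil:
\begin{equation}
\arccos F_d(w)\le u\left[\frac{A(d)}2
+\frac2\pi\int_0^1\frac{\kappa(\beta)\,d\beta}{1-u^2\beta^2}\right]\;.
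\end{equation}
Since $\chi\simeq2u\sqrt{\rho_d^2-1/4}$ for small $u$, it follows that
\begin{equation}
\rho_d^2\le\frac14+\left[\frac{A(d)}4
+\frac1\pi\int_0^1\kappa(\beta)\,d\beta\right]^2\;. \label{bernstein}
\end{equation}

These bounds are compatible with the two counterexamples by which Falk, Luke and
Wise ruled out a universal numerical limit on the slope. In the first, the light
quark has a mass $m_q$ far above the confinement scale, and the slope is of order
$1/\alpha_s^2(m_q)$. But the area is then about $2m_q^2/\sigma$, where $\sigma$
is the string tension, and this is much larger. In the second, the slope grows
without limit as the renormalization scale is raised. But so does $A(d)$ as
$d\to0$.

\twohead{String Breaking}

The relation can also be read as a restriction on the potential. For this purpose
I again neglect hard gluons, and take $N_c=3$ and $n_f=2$. Uraltsev's bound
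$\rho^2\ge3/4$ and (\ref{r2}) then require
\begin{equation}
A+2\sinh\left(\frac A2+\frac12\ln\frac34\right)\ge4\;.
\end{equation}
The left side increases with $A$ and equals $3.93$ at $A=2$, so
\begin{equation}
A>2\;.
\end{equation}
Thus the string cannot break too early. If the potential is idealized as
$\sigma r$ up to a sharp break at $r_c=2\Lb/\sigma$, then $A=\sigma r_c^2/2$, and
we need $r_c>2/\sqrt\sigma$, or equivalently $\Lb>\sqrt\sigma$.

A published lattice calculation\footnote{J.~Bulava, F.~Knechtli, V.~Koch,
C.~Morningstar and M.~Peardon, arXiv:2403.00754.} finds $\sqrt\sigma=445$ MeV and
$r_c=1.21$ fm, to be compared with $2/\sqrt\sigma=0.89$ fm. The same numbers give
$A\simeq3.7$, for which (\ref{r2}) gives $\rho^2\lesssim1.4$. With these inputs
Voloshin's bound $\rho^2\le\frac14+\Lb/2\epsilon$ gives about $2.4$ if the gap
$\epsilon$ is the pion mass. It gives about $1.0$ if the $B\pi$ continuum is
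ignored and $\epsilon$ is taken as $0.4$ GeV.

These figures are only illustrations. They omit the Coulomb term and the rounding
of the potential near $r_c$, both of which increase the area. A bound for real
QCD should be taken from (\ref{pick}) or (\ref{bernstein}) at $d>0$.

\stars

Let me finish with the limits of what has been shown.
\begin{itemize}
\item
The results rest on the two regularity assumptions stated above. I have derived
the growth bound with a cutoff in place, and assumed that a weaker form of it
survives the continuum limit.
\item
The argument applies to the lightest hadrons containing the heavy quark. For a
heavier one, such as the $\Lambda_b$, twice its energy lies above the plateau of
$V(r)$, and the area (\ref{area}) is infinite.
\item
Corrections of order $1/m_Q$ are not included. The expansion (\ref{series})
therefore supplements the finite mass parametrizations used to extract $V_{cb}$,
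and does not replace them.
\item
A numerical bound including hard gluons needs one input beyond the static
potential, the circular loop $Z(R)$ for $R\le d/2$. It is a short-distance
Euclidean quantity, but I have not evaluated it.
\end{itemize}

\twohead{Acknowledgement}

The essential singularity at $w=-1$ was seen in perturbation theory by Falk, Luke
and Wise, and was associated with the accumulation of quarkonium poles in the
work of Boyd, Grinstein and Lebed cited above. Its perturbative connection with
the Coulomb potential is due to Kilian, Mannel and Ohl.\footnote{W.~Kilian,
T.~Mannel and T.~Ohl, Phys.\ Lett.\ B304 (1993) 311.} Potential models have shown
that confinement removes the anomalous threshold and produces such a
singularity.\footnote{``The anomalous threshold, confinement, and an essential
singularity in the heavy-light form factor,'' hep-ph/9702213; see also
R.~L.~Jaffe and P.~F.~Mende, Nucl.\ Phys.\ B369, 189.} The closest recent work is
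that of Lanzetta, Moult and Wang, who bound the cusp anomalous dimensions of
conformal line defects in terms of their Casimir energy.\footnote{R.~A.~Lanzetta,
I.~Moult and Y.~Wang, arXiv:2609.04041, arXiv:2609.04302. For positivity at real
rapidity see G.~Cuomo, S.~Giombi and L.~Tizzano, arXiv:2608.03704.} Those
quantities are the conformal analogues of the coefficients of $\ln d$ in $\ln F_d$
and $A(d)$. The form of (\ref{sumrule}) is modeled on the trace formulas of
one-dimensional potential scattering.\footnote{V.~E.~Zakharov and L.~D.~Faddeev,
Funct.\ Anal.\ Appl.\ 5 (1971) 280.}

\end{document}
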